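\documentclass[12pt]{amsart}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sy}{\mathbb{S}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pu}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Homogenization by decay of oscillation]{Algebraic rates in nondivergence form homogenization by decay of oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

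\begin{abstract}
We give a short proof of the Armstrong--Smart algebraic error estimate for fully nonlinear, uniformly elliptic equations in random media with a finite range of dependence, with its full stochastic integrability. The approximate corrector at one scale is a nonlinear average of the one at a smaller scale. The law of large numbers and the classical estimates for the Pucci operators show that this averaging reduces the oscillation by a fixed factor. No subadditive quantity and no Monge--Amp\`ere theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal description of the argument}

We study the rate at which solutions of
\begin{equation*}
F\left(D^2u^\ep,\frac x\ep\right)=f\quad\mbox{in }U\subseteq\Rd,
\end{equation*}
for a uniformly elliptic and stationary random operator $F$, approach solutions of a deterministic equation $\overline F(D^2u)=f$ as $\ep\to0$. The convergence itself is due to Papanicolaou and Varadhan~\cite{PV} and Yurinski{\u\i}~\cite{Y1} for linear equations, and to Caffarelli, Souganidis and Wang~\cite{CSW} in general. Yurinski{\u\i}~\cite{Y2} found an algebraic rate for linear equations in dimensions $d\geq5$. For nonlinear equations, Caffarelli and Souganidis~\cite{CS} found the rate $\exp(-c|\log\ep|^{1/2})$.

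Armstrong and Smart~\cite{AS} then proved that, under a finite range of dependence, the error is $O(\ep^\alpha)$ outside an event of probability $C\exp(-\ep^{-p})$, for any $p<d$. Their proof is built on a subadditive quantity, the largest Monge--Amp\`ere mass of the convex envelope of a supersolution. It requires a strict convexity theorem for near-maximizers, a lemma deriving smallness of the quantity from smallness of its variance, and a pigeonhole argument to find scales at which that lemma applies. The method has been adapted to parabolic equations~\cite{LS}, balanced random walks~\cite{GPT} and degenerate linear equations~\cite{HM}, and the theorem is the starting point of the finer linear theory in~\cite{AL,AFL}. We are not aware of an earlier proof of the theorem by a different method.

The proof given here uses only the approximate correctors, that is, the bounded solutions of
\begin{equation*}
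R^{-2}\phi_R+F(D^2\phi_R,x)=0\quad\mbox{in }\Rd.
\end{equation*}
The task is to show that $m_R:=-R^{-2}\phi_R$ is nearly a deterministic constant. Subtracting the equations for $\phi_R$ and $\phi_{LR}$ shows that $m_{LR}$ is essentially a weighted average of $m_R$ over a region of size $LR$. The weights are random, and we know nothing about how they are correlated with $m_R$. They do, however, obey two deterministic bounds. Sets of small density receive little weight, by the Alexandrov--Bakelman--Pucci (ABP) estimate, and sets of substantial density receive a definite amount, by the Krylov--Safonov theory.

Suppose now that $m_R$ lies mostly in $[-1,1]$. On average it is nonpositive on half of space or nonnegative on half of space; say the former. Since $m_R$ nearly decorrelates beyond distance $R$, this is also what one sees in a typical region of size $LR$. Therefore $m_{LR}$ lies mostly in $[-1,1-c]$. Every error in this argument is proportional to the current oscillation of $m_R$. Thus the same $L$ works at all scales, and the rate is algebraic.

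Several ingredients are borrowed. The dichotomy is that of the De Giorgi and Krylov--Safonov proofs of H\"older continuity. For linear equations, approximate correctors at two scales are compared in~\cite{GO,AL} to bound the systematic error. The lower bound on the weights is a form of the Fabes--Stroock estimate~\cite{FS}, which also enters the obstacle method of~\cite{CSW,CS}. As in~\cite{AS}, the tails are improved by using independence a second time. The passage from correctors to the Dirichlet problem follows an idea of Caffarelli and Souganidis~\cite{CS0,CS} and is a shortened form of the argument in~\cite[Section~6]{AS}. The new point is the contraction estimate, Lemma~\ref{l.contract}, which together with Lemmas~\ref{l.resolvent}, \ref{l.max} and~\ref{l.lln} replaces Sections~2--5 of~\cite{AS}.

\subsection{Hypotheses}

Our hypotheses are those of~\cite{AS}. Fix $d\geq2$ and $\Lambda>1$, let $\Sy$ be the space of symmetric $d\times d$ matrices with the operator norm, and set
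\begin{equation*}
\Pu^+(A):=\max_{I\leq a\leq\Lambda I}\big(-\tr(aA)\big),\qquad
\Pu^-(A):=\min_{I\leq a\leq\Lambda I}\big(-\tr(aA)\big).
\end{equation*}
Let $\Omega$ consist of the functions $F:\Sy\times\Rd\to\R$ such that $F(0,\cdot)$ is bounded,
\begin{equation}\label{e.ue}
\Pu^-(A-B)\leq F(A,x)-F(B,x)\leq\Pu^+(A-B),
\end{equation}
and, for some $C_F>0$ and $\theta_F\in(\frac12,1]$,
\begin{equation}\label{e.reg}
|F(A,x)-F(A,y)|\leq C_F(1+|A|)|x-y|^{\theta_F}.
\end{equation}
Condition~\eqref{e.reg} serves only to guarantee the comparison principle~\cite{IL,CIL}. We write $\overline\Omega$ for the elements of $\Omega$ which do not depend on $x$. For a Borel set $V\subseteq\Rd$, let $\F(V)$ be the $\sigma$-algebra generated by the maps $F\mapsto F(A,x)$ with $A\in\Sy$ and $x\in V$. We consider a probability measure $\P$ on $(\Omega,\F(\Rd))$ with the following properties.
\begin{enumerate}
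\item[(P1)] For some $K_0>0$, we have $\sup_x|F(0,x)|\leq K_0$ almost surely.
\item[(P2)] $\P$ is invariant under $F\mapsto F(\cdot,\cdot+z)$ for every $z\in\Zd$.
\item[(P3)] $\F(V)$ and $\F(W)$ are independent whenever $\dist(V,W)\geq1$.
\end{enumerate}

\subsection{Statement of the main result}

\begin{theorem}[Armstrong and Smart~\cite{AS}]\label{t.main}
Assume (P1)--(P3). There exist $\overline F\in\overline\Omega$ and $c(d,\Lambda)>0$ with the following property. Let $U\subseteq\Rd$ be a bounded smooth domain, $f\in C^{0,1}(U)$, $g\in C^{0,1}(\partial U)$, $p\in(0,d)$ and $\ep\in(0,1]$. Let $u^\ep,u\in C(\overline U)$ solve
\begin{equation*}
F\left(D^2u^\ep,\frac x\ep\right)=f=\overline F(D^2u)\quad\mbox{in }U,\qquad u^\ep=g=u\quad\mbox{on }\partial U.
\end{equation*}
Then, with $\alpha:=c(d-p)$,
\begin{equation*}
\P\Big[\sup_U|u^\ep-u|\geq C\ep^\alpha\Big]\leq\exp(-\ep^{-p}),
\end{equation*}
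where $C$ depends only on $d$, $\Lambda$, $K_0$, $U$, $p$, $\|f\|_{C^{0,1}(U)}$ and $\|g\|_{C^{0,1}(\partial U)}$.
\end{theorem}

Qualitative homogenization is not assumed: the proof constructs $\overline F$. Taking $u$ to be a quadratic polynomial shows that at most one operator can describe the limit of $u^\ep$, so $\overline F$ is the usual effective operator.

\subsection{Outline of the paper}

Section~\ref{s.corr} lists the standard facts we use, introduces $m_R$ and states its rate of convergence. Section~\ref{s.max} contains the two deterministic bounds on the weights, and Section~\ref{s.contract} proves the rate. Theorem~\ref{t.main} is deduced in Section~\ref{s.main}.

\section{The approximate correctors}\label{s.corr}

Differential inequalities are meant in the viscosity sense. Until Section~\ref{s.main}, the letters $C$ and $c$ stand for positive constants depending only on $(d,\Lambda)$. In particular, they do not depend on $K_0$. We write $Q_R:=[0,R)^d$, $a\wedge b:=\min\{a,b\}$, $a_\pm:=\max\{\pm a,0\}$ and $\|X\|_q:=\E[|X|^q]^{1/q}$.

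\subsection{Standard facts}

For $F\in\Omega$, $\lambda\geq0$ and bounded continuous $f$, Perron's method solves the Dirichlet problem for $\lambda u+F(D^2u,x)=f$ in a bounded smooth domain $D$. If $\lambda>0$, it also gives a unique bounded solution in $\Rd$. By stability and comparison, these solutions depend continuously on $F$ under locally uniform convergence with $F(0,\cdot)$ uniformly bounded. Hence the solution in $D$ is $\F(D)$-measurable. We use four further facts from the elliptic theory, in which all functions are continuous.

\smallskip
\noindent(E1) \emph{Differences.} If $F\in\Omega$, $F(D^2u,x)\leq f$ and $F(D^2v,x)\geq g$, then $\Pu^-(D^2(u-v))\leq f-g$.

Indeed, suppose that a quadratic $P$ touches $u-v$ strictly from above at a point where $\Pu^-(D^2P)>f-g$. Near that point, $F(D^2u,x)\leq a\leq F(D^2(v+P),x)$ for some constant $a$, which contradicts the comparison principle.

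\smallskip
\noindent(E2) \emph{ABP estimate} (\cite[Theorem~3.2]{CC}, applied to $-\zeta_+$ extended by zero). Let $D$ be bounded and open, $\zeta,f\in C(\overline D)$, $\zeta\leq0$ on $\partial D$, and $\Pu^-(D^2\zeta)\leq f$ in $\{\zeta>0\}$. Then
\begin{equation*}
\sup_D\zeta\leq C\diam(D)\,\|f_+\|_{L^d(\Gamma)},
\end{equation*}
where $\Gamma$ is the set of points of $\{\zeta>0\}$ at which an affine function touches $\zeta$ from above in $D$.

\smallskip
\noindent(E3) \emph{Weak Harnack inequality} (\cite[Theorem~4.8]{CC} and a chain of cubes). Let $D'\Subset D$ be domains, and let $u\geq0$ satisfy $\Pu^+(D^2u)\geq0$ in $D$. If $|\{u\geq t\}\cap D'|\geq\nu>0$, then $u\geq c't$ in $D'$, where $c'>0$ depends only on $D$, $D'$, $\nu$ and $\Lambda$.

\smallskip
\noindent(E4) \emph{$W^{2,\sigma}$ estimate} (\cite{L}, \cite[Lemma~7.8]{CC}; we use~\cite[Proposition~3.1]{ASS}, after rescaling and subtracting a parabola). There is $\sigma(d,\Lambda)>0$ with the following property. If $K\geq0$, $t>0$ and $\Pu^+(D^2u)\geq-K$ in $B_{2r}$, then outside a set of measure at most
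\begin{equation*}
Cr^dt^{-\sigma}\Big(r^{-2}\sup_{B_{2r}}|u|+K\Big)^\sigma,
\end{equation*}
at each point of $B_r$ a paraboloid with Hessian $-tI$ touches $u$ from below in $B_{2r}$.

\subsection{The definition of $m_R$}

For $R\geq1$, let $\phi_R$ be the bounded solution of
\begin{equation}\label{e.corr}
R^{-2}\phi_R+F(D^2\phi_R,x)=0\quad\mbox{in }\Rd,
\end{equation}
and set $m_R:=-R^{-2}\phi_R$, so that $F(D^2\phi_R,x)=m_R$. The field $m_R$ is $\Zd$-stationary. By comparison, it is nondecreasing in $F$, and $|m_R|\leq K_0$. For $s\in\R$ and $t\neq0$,
\begin{equation}\label{e.sym}
\mbox{replacing $F(A,x)$ by }\ \frac{F(tA,x)-s}{t}\ \mbox{ replaces $m_R$ by }\ \frac{m_R-s}{t}.
\end{equation}
This substitution preserves $\Omega$ and (P1)--(P3), apart from the value of $K_0$.

The following relation between two scales is the resolvent identity when $F$ is linear.

\begin{lemma}\label{l.resolvent}
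Let $L>1$ and define $h$ by
\begin{equation}\label{e.h}
m_{LR}=(1-L^{-2})h+L^{-2}m_R.
\end{equation}
Then
\begin{equation*}
h+(LR)^2\,\Pu^-(D^2h)\leq m_R\leq h+(LR)^2\,\Pu^+(D^2h)\quad\mbox{in }\Rd.
\end{equation*}
\end{lemma}

\begin{proof}
By (E1), applied in both orders,
\begin{equation*}
\Pu^-\big(D^2(\phi_R-\phi_{LR})\big)\leq m_R-m_{LR}\leq\Pu^+\big(D^2(\phi_R-\phi_{LR})\big).
\end{equation*}
Substitute $\phi_R-\phi_{LR}=(1-L^{-2})(LR)^2h$ and $m_R-m_{LR}=(1-L^{-2})(m_R-h)$.
\end{proof}

\subsection{The convergence of $m_R$}

The next two statements are proved in Section~\ref{s.contract}.

\begin{theorem}\label{t.decay}
Assume (P1)--(P3). There exist an integer $L_0(d,\Lambda)\geq2$, an exponent $\beta(d,\Lambda)\in(0,\frac13]$ and a number $\overline s(\P)\in[-K_0,K_0]$ such that, for every $R\in\{1,L_0,L_0^2,\ldots\}$,
\begin{equation*}
\Big\|\sup_{Q_R}|m_R-\overline s|\Big\|_d\leq CK_0R^{-\beta}.
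\end{equation*}
\end{theorem}

\begin{corollary}\label{c.moments}
For $R$ as in Theorem~\ref{t.decay}, $L\in\N$ and $2d\leq q\leq L^d$,
\begin{equation*}
\Big\|\sup_{Q_{LR}}|m_{LR}-\overline s|\Big\|_q\leq CK_0\Big(R^{-\beta}+\big(q^{1/d}/L\big)^{1/3}\Big).
\end{equation*}
\end{corollary}

\subsection{The effective operator}

For $A\in\Sy$, the operator $F(A+\cdot,\cdot)$ satisfies (P1)--(P3) with $K_0+d\Lambda|A|$ in place of $K_0$. Denote its corrector and the associated field by $\phi_R^A$ and $m_R^A$, and define $\overline F(A)$ to be its constant $\overline s$. By~\eqref{e.ue}, \eqref{e.sym} and monotonicity in $F$,
\begin{equation}\label{e.mell}
\Pu^-(A-B)\leq m_R^A-m_R^B\leq\Pu^+(A-B).
\end{equation}
Letting $R\to\infty$ along the powers of $L_0$, we find that $\overline F\in\overline\Omega$.

\section{An improved maximum principle}\label{s.max}

If $h$ is bounded and $h+\Pu^-(D^2h)\leq f$ in $\Rd$, then $h\leq\sup f$. We need a version of this bound which tolerates a small set where $f$ is positive and gains from a large set where $f$ is negative. Put $\rho:=(8d\Lambda)^{1/2}$, let $w$ be the probability density on $\Rd$ proportional to $2^{-d|x|/\rho}$, and define the norm
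\begin{equation*}
[f]_R:=\left(\int_{\Rd}|f(Rx)|^d\,w(x)\,dx\right)^{1/d}.
\end{equation*}

\begin{lemma}\label{l.max}
There exist $C_0(d,\Lambda)\geq1$ and $c_0(d,\Lambda)\in(0,1)$ such that, if $h$ and $f$ are bounded and continuous and $h+R^2\,\Pu^-(D^2h)\leq f$ in $\Rd$, then
\begin{equation*}
\sup_{Q_R}h\leq C_0[f_+]_R-c_0\Big([f_-\wedge1]_R-\tfrac14\Big)_+.
\end{equation*}
\end{lemma}

\begin{proof}
We rescale so that $R=1$.

\emph{Step 1.} We show that $\sup_{Q_1}h\leq C[f_+]_1$. We may assume that $h$ is positive somewhere. Let $x_0$ maximize $2^{-|x|/\rho}h(x)$ and put $t:=h(x_0)>0$, so that $h\leq2t$ in $\overline B_\rho(x_0)$. The function
\begin{equation*}
\zeta(x):=h(x)-\tfrac12t-2t\rho^{-2}|x-x_0|^2
\end{equation*}
equals $t/2$ at $x_0$ and is negative on $\partial B_\rho(x_0)$. Where $\zeta>0$ we have $h>t/2$, and hence
\begin{equation*}
\Pu^-(D^2\zeta)\leq f-\tfrac12t+4d\Lambda\rho^{-2}t=f.
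\end{equation*}
By (E2), $t\leq C\|f_+\|_{L^d(B_\rho(x_0))}\leq C2^{|x_0|/\rho}[f_+]_1$. By the choice of $x_0$, it follows that $h(x)\leq C2^{|x|/\rho}[f_+]_1$ for all $x$.

\emph{Step 2.} Set $g:=f_-\wedge1$. In view of Step~1, we may assume that $[g]_1\geq\frac14$. Let $k\geq0$ be the bounded solution of $k+\Pu^+(D^2k)=g$ in $\Rd$. Applying (E1) with $F=\Pu^-$ to $h$ and $-k$ gives
\begin{equation*}
(h+k)+\Pu^-\big(D^2(h+k)\big)\leq f+g\leq f_+.
\end{equation*}
So $h\leq C[f_+]_1-k$ in $Q_1$, by Step~1. Since $[g]_1\leq1$, it remains to prove that $k\geq c$ in $Q_1$.

\emph{Step 3.} As $0\leq g\leq1$, the integral of $w$ over $\{g>\frac18\}$ is at least $4^{-d}-8^{-d}$. Thus there are $r>\sqrt d$ and $\nu>0$, depending only on $(d,\Lambda)$, such that $|\{g>\frac18\}\cap B_r|\geq2\nu$.

For $t>0$, we have $0\leq k\wedge t\leq t$ and $\Pu^+(D^2(k\wedge t))\geq-t$. By (E4), outside a subset of $B_r$ of measure at most $\nu$, the function $k\wedge t$ is touched from below by a paraboloid with Hessian $-CtI$. If $k<t$ at such a point, then the equation for $k$ gives $g\leq t+\Pu^+(-CtI)\leq Ct$ there. Fix $t(d,\Lambda)>0$ so that this last bound is at most $\frac18$. Then
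\begin{equation*}
|\{k\geq t\}\cap B_r|\geq\nu.
\end{equation*}

To dispose of the zeroth-order term we add a variable. In $B_{2r}\times(-\frac\pi2,\frac\pi2)$, the function $K(x,y):=k(x)\cos y\geq0$ satisfies, with the Pucci operator of $\R^{d+1}$ on the left,
\begin{equation*}
\Pu^+(D^2K)\geq\Pu^+(D_x^2K)-\partial_y^2K\geq-K+K=0.
\end{equation*}
(This holds in the viscosity sense, as one sees by restricting a test function to the $x$ and $y$ variables separately.) Now (E3) with $D'=B_r\times(-1,1)$ yields $k\geq c$ in $B_r\supseteq Q_1$.
\end{proof}

\section{Contraction of the oscillation}\label{s.contract}

In this section we assume (P1)--(P3), and $R$ and $L$ are positive integers. For a random field $f$ and $q\geq d$, Minkowski's inequality gives
\begin{equation}\label{e.mink}
\big\|[f]_R\big\|_q\leq\sup_{x\in\Rd}\|f(x)\|_q.
\end{equation}
We also use the Marcinkiewicz--Zygmund inequality, a consequence of symmetrization and Khintchine's inequality: for independent random variables $Y_j$ and $r\geq2$,
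\begin{equation}\label{e.MZ}
\Big\|\sum_j\big(Y_j-\E[Y_j]\big)\Big\|_r\leq C\sqrt r\,\Big(\sum_j\|Y_j\|_r^2\Big)^{1/2}.
\end{equation}

The following law of large numbers is the only place where (P3) is used.

\begin{lemma}\label{l.lln}
Let $2d\leq q\leq L^d$ and suppose that $\|\sup_{Q_R}|m_R|\,\|_q\leq1$. Let $\Phi:\R\to[0,\infty)$ be $1$-Lipschitz with $\Phi(0)\leq1$. Then $X:=[\Phi(m_R)]_{LR}$ satisfies
\begin{equation*}
\big\|X-\E[X]\big\|_q\leq C\big(q^{1/d}/L\big)^{1/3}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\theta:=(q^{1/d}/L)^{1/3}\leq1$ and $\ell:=\lceil d/\theta\rceil$.

\emph{Step 1.} We localize $m_R$. For $z\in\Zd$, let $\phi^z$ solve the equation in~\eqref{e.corr} in the ball $B^z:=B_{\ell R}(Rz)$, with zero boundary values. Define $\widetilde m:=-R^{-2}\phi^z$ on the cube $Rz+Q_R\subseteq B^z$. By (E1), both of the functions $v=\pm(m_R+R^{-2}\phi^z)$ satisfy $v+R^2\Pu^-(D^2v)\leq0$ in $B^z$. The quadratic
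\begin{equation*}
\ell^{-2}\big(R^{-2}|x-Rz|^2+2d\Lambda\big)
\end{equation*}
satisfies the reverse inequality and exceeds $1$ on $\partial B^z$. Therefore
\begin{equation*}
|m_R-\widetilde m|\leq C\ell^{-2}\sup_{B^z}|m_R|\quad\mbox{in }Rz+Q_R.
\end{equation*}
The ball $B^z$ is covered by $(2\ell)^d$ integer translates of $Q_R$. By stationarity, the supremum on the right has $L^q$ norm at most $(2\ell)^{d/q}\leq2\ell$. Thus
\begin{equation}\label{e.loc}
\sup_{x\in\Rd}\|m_R(x)-\widetilde m(x)\|_q\leq C\theta.
\end{equation}
By~\eqref{e.mink}, the random variable $\widetilde X:=[\Phi(\widetilde m)]_{LR}$ satisfies $\|X-\widetilde X\|_q\leq C\theta$.

\emph{Step 2.} We estimate the fluctuations of $\widetilde X$. Write $\widetilde X^d=\sum_{z\in\Zd}Y_z$, where
\begin{equation*}
Y_z:=\int_{(z+Q_1)/L}\Phi\big(\widetilde m(LRx)\big)^d\,w(x)\,dx,\qquad
w_z:=\int_{(z+Q_1)/L}w(x)\,dx.
\end{equation*}
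By~\eqref{e.loc} and the hypotheses, $\|Y_z\|_{q/d}\leq Cw_z$. Moreover $\sum_zw_z^2\leq\sup_zw_z\leq CL^{-d}$.

Each $Y_z$ is $\F(B^z)$-measurable. If $z$ ranges over one of the $(3\ell)^d$ cosets of $3\ell\Zd$, then the balls $B^z$ are at mutual distance at least $1$, so the $Y_z$ are independent by (P3). Apply~\eqref{e.MZ} in each coset and sum over the cosets with the Cauchy--Schwarz inequality. With $a:=\E[\widetilde X^d]^{1/d}$, this gives
\begin{equation*}
\big\|\widetilde X^d-a^d\big\|_{q/d}\leq C\big(q\,\ell^dL^{-d}\big)^{1/2}\leq C\theta^d.
\end{equation*}
Since $|\widetilde X-a|^d\leq|\widetilde X^d-a^d|$, we get $\|\widetilde X-a\|_q\leq C\theta$. Hence $\|X-a\|_q\leq C\theta$, and the lemma follows.
\end{proof}

We come to the main step. The oscillation of $m_R$ is measured in $L^q$ for a large fixed $q$. This norm is weak enough for the law of large numbers to apply, and it is close enough to $L^\infty$ for the gain in Lemma~\ref{l.max} to outweigh the loss.

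\begin{lemma}\label{l.contract}
There exist $q\geq2d$, an integer $L\geq2$ and $\gamma\in(0,1)$, depending only on $(d,\Lambda)$, with the following property. If $R\in\N$, $s\in\R$ and $\omega>0$ satisfy
\begin{equation*}
\Big\|\sup_{Q_R}|m_R-s|\Big\|_q\leq\omega,
\end{equation*}
then there exists $s'\in[s-\omega,s+\omega]$ such that
\begin{equation*}
\Big\|\sup_{Q_{LR}}|m_{LR}-s'|\Big\|_q\leq(1-\gamma)\omega.
\end{equation*}
\end{lemma}

\begin{proof}
Let $2d\leq q\leq L^d$, with $q$ and $L$ to be fixed at the end. By~\eqref{e.sym}, we may assume that $s=0$ and $\omega=1$. Consider
\begin{equation*}
Z:=\big[(|m_R|-1)_+\big]_{LR}\qquad\mbox{and}\qquad X_\pm:=\big[(1\mp m_R)_+\wedge1\big]_{LR}.
\end{equation*}
Bernoulli's inequality gives $(|t|-1)_+\leq(d/q)|t|^{q/d}$ for all $t\in\R$. So $\E[Z]\leq d/q$, by~\eqref{e.mink} with exponent $d$. At each point, one of the two functions $(1\mp m_R)_+\wedge1$ equals $1$, and therefore $X_++X_-\geq1$. Using~\eqref{e.sym} with $t=-1$ if necessary, we may assume that $\E[X_+]\geq\frac12$.

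Let $h$ be as in Lemma~\ref{l.resolvent}. We apply Lemma~\ref{l.max} at scale $LR$ to the pairs $(h-1,\,m_R-1)$ and $(-h-1,\,-m_R-1)$, and obtain
\begin{equation*}
-1-C_0Z\leq h\leq1+C_0Z-c_0\big(X_+-\tfrac14\big)\quad\mbox{in }Q_{LR}.
\end{equation*}
With $s':=-c_0/8$, it follows that
\begin{equation*}
\sup_{Q_{LR}}|h-s'|\leq1-\frac{c_0}8+C_0Z+\big|X_+-\E[X_+]\big|.
\end{equation*}
Lemma~\ref{l.lln} applies to both $Z$ and $X_+$. By stationarity, we also have $\|\sup_{Q_{LR}}|m_R-s'|\,\|_q\leq L^{d/q}+1\leq2L$. Returning to~\eqref{e.h}, we conclude that
\begin{equation*}
\Big\|\sup_{Q_{LR}}|m_{LR}-s'|\Big\|_q\leq1-\frac{c_0}8+\frac{C_0d}q+C\big(q^{1/d}/L\big)^{1/3}+\frac2L.
\end{equation*}
Choose first $q$ and then $L$ so large that the right side is at most $1-c_0/16$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.decay}}]
Let $L_0$ be the integer given by Lemma~\ref{l.contract}. Starting from $R=1$, $s_0=0$ and $\omega=K_0$, that lemma produces numbers $s_n$ with
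\begin{equation*}
\Big\|\sup_{Q_{L_0^n}}|m_{L_0^n}-s_n|\Big\|_q\leq(1-\gamma)^nK_0
\qquad\mbox{and}\qquad|s_{n+1}-s_n|\leq(1-\gamma)^nK_0.
\end{equation*}
Let $\overline s:=\lim s_n$ and choose $\beta\in(0,\frac13]$ with $L_0^{-\beta}\geq1-\gamma$. The estimate follows, and $|\overline s|\leq K_0$ because $|m_R|\leq K_0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{c.moments}}]
Use~\eqref{e.sym} with $s=\overline s$ and $t=2K_0$. After this normalization, $|m_R|\leq1$ and $\sup_x\|m_R(x)\|_d\leq CR^{-\beta}$. Lemmas~\ref{l.resolvent} and~\ref{l.max} give
\begin{equation*}
\sup_{Q_{LR}}|m_{LR}|\leq C_0[m_R]_{LR}+L^{-2}.
\end{equation*}
The mean of $[m_R]_{LR}$ is at most $CR^{-\beta}$, by~\eqref{e.mink}. Its deviation from the mean is bounded by Lemma~\ref{l.lln} with $\Phi(t)=|t|$.
\end{proof}

\section{The proof of Theorem~\ref{t.main}}\label{s.main}

What remains is a quantitative perturbed test function argument. The homogenized solution need not be $C^2$. As in~\cite{CS0,CS,AS}, we get around this by finding a contact point at which it has a good second-order expansion. The expansion comes from applying (E4) to the gradient, as in~\cite[Lemma~5.2]{ASS}. For this we recall the interior $C^{1,\alpha}$ estimate~\cite[Corollary~5.7 and Theorem~8.3]{CC}: if $G\in\overline\Omega$ and $G(D^2u)=f$ in $B_{2r}$, with $f$ bounded and continuous, then $u\in C^1$ and
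\begin{equation}\label{e.grad}
\sup_{B_r}|Du|\leq C(d,\Lambda)\Big(r^{-1}\sup_{B_{2r}}|u|+r\sup_{B_{2r}}|f-G(0)|\Big).
\end{equation}

\begin{proposition}\label{p.det}
Let $U$ be a bounded smooth domain, $F\in\Omega$ and $G\in\overline\Omega$. Suppose that $u,v\in C(\overline U)$ satisfy
\begin{equation*}
G(D^2u)=f=F(D^2v,x)\quad\mbox{in }U,\qquad u=g=v\quad\mbox{on }\partial U,
\end{equation*}
where $|G(0)|+\sup|F(0,\cdot)|+\|f\|_{C^{0,1}(U)}+\|g\|_{C^{0,1}(\partial U)}\leq K$. Let $\delta>0$, and suppose that for every $A\in\Sy$ with $|A|\leq\delta^{-1}$ there is $\chi_A\in C(U)$ such that
\begin{equation}\label{e.chi}
|\chi_A|\leq\delta\quad\mbox{and}\quad G(A)-\delta\leq F(A+D^2\chi_A,x)\leq G(A)+\delta\quad\mbox{in }U.
\end{equation}
Then $\sup_U|u-v|\leq C\delta^\kappa$, where $\kappa=\kappa(d,\Lambda)>0$ and $C=C(d,\Lambda,U,K)$.
\end{proposition}

\begin{proof}
Here the constants $C$ and $c$ may also depend on $U$ and $K$. With $\sigma$ as in (E4), set $N:=3+3d/\sigma$ and define $\eta$ by $\delta=\eta^{2N+4}$. We prove that $u-v\leq C\eta^{1/2}$. The bound for $v-u$ then follows by passing to the operators $-F(-A,x)$ and $-G(-A)$. Since $|u|+|v|\leq C$, we may assume that $\eta$ is small.

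\emph{Step 1.} We produce a large set of contact points away from the boundary. First,
\begin{equation}\label{e.bdry}
|u(x)-g(x_*)|+|v(x)-g(x_*)|\leq C|x-x_*|^{1/2}\quad\mbox{for }x\in\overline U,\ x_*\in\partial U.
\end{equation}
To see this, let $B_{r_0}(a)$ be an exterior ball at $x_*$, with $r_0(U)$ small. The function $\psi(x):=r_0^{-d\Lambda}-|x-a|^{-d\Lambda}$ satisfies $\Pu^-(D^2\psi)\geq c$ and $c|x-x_*|^2\leq\psi\leq C|x-x_*|$ in $\overline U$. Hence $g(x_*)\pm C(s+\psi/s)$ are barriers for every $s\in(0,1]$, and optimizing in $s$ gives~\eqref{e.bdry}.

For $x\in\overline U$, define
\begin{equation*}
\zeta_0(x):=\max_{y\in\overline U}\big(u(x)-v(y)-\eta^{-2}|x-y|^2\big)\geq u(x)-v(x).
\end{equation*}
Any maximizer $y$ satisfies $|x-y|\leq C_1\eta$, for a constant $C_1$. Let
\begin{equation*}
V:=\{x\in U:\dist(x,\partial U)>(C_1+4)\eta\}.
\end{equation*}
By~\eqref{e.bdry}, $\zeta_0\leq C\eta^{1/2}$ on $\overline U\setminus V$. So there is a constant $C_2$ such that
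\begin{equation*}
\zeta(x):=\zeta_0(x)+\eta^{1/2}\big(|x|^2-C_2\big)\leq0\quad\mbox{on }\overline U\setminus V.
\end{equation*}
It suffices to show that $\sup\zeta\leq\eta^{1/2}$, and we assume the contrary. The function $\zeta$ is a maximum of functions which differ from $u$ by quadratics with Hessian bounded by $C\eta^{-2}$. Thus $\Pu^-(D^2\zeta)\leq C\eta^{-2}$ in $U$. By (E2), the set $\Gamma\subseteq V$ of points at which $\zeta$ is positive and is touched from above in $U$ by an affine function satisfies
\begin{equation}\label{e.Gamma}
|\Gamma|\geq c\eta^{5d/2}.
\end{equation}

\emph{Step 2.} Put $t:=\eta^{-N}$. We find $x_0\in\Gamma$ and $A\in\Sy$ such that $|A|\leq Ct$ and
\begin{equation}\label{e.taylor}
\big|u(x_0+e)-u(x_0)-Du(x_0)\cdot e-\tfrac12e\cdot Ae\big|\leq Ct|e|^3\quad\mbox{for }|e|<\eta.
\end{equation}
Cover $V$ by at most $C\eta^{-d}$ balls $B_\eta(x_j)$ with $x_j\in V$. By~\eqref{e.grad}, $|Du|\leq C/\eta$ in $B_{2\eta}(x_j)$. Applying (E1) to translates of $u$ and passing to the limit in the difference quotients gives $\Pu^+(D^2(\pm\partial_iu))\geq-C$. Now apply (E4) to the $2d$ functions $\pm\partial_iu$ in each ball $B_{2\eta}(x_j)$. The exceptional sets have total measure at most $C(t\eta^3)^{-\sigma}=C\eta^{3d}$. By~\eqref{e.Gamma}, some $x_0\in\Gamma$ avoids all of them.

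At $x_0$, each $\partial_iu$ is touched from above and below in $B_\eta(x_0)$ by paraboloids with Hessians $\pm tI$, which necessarily have the same slope. So there is a matrix $M$ such that
\begin{equation*}
|Du(x_0+e)-Du(x_0)-Me|\leq Ct|e|^2\quad\mbox{for }|e|<\eta.
\end{equation*}
Taking $|e|=\eta/2$ shows that $|M|\leq C\eta^{-2}+Ct\eta\leq Ct$. Integration along segments gives~\eqref{e.taylor}, with $A$ the symmetric part of $M$. Note that~\eqref{e.taylor} and the equation for $u$ imply $G(A)=f(x_0)$.

\emph{Step 3.} We derive a contradiction. Let $y_0$ be a maximizer in the definition of $\zeta_0(x_0)$; then $B_\eta(y_0)\subseteq U$. Use $y_0+e$ as a competitor for $\zeta_0(x_0+e)$. Since $x_0\in\Gamma$, we find from~\eqref{e.taylor} that, for some $\xi\in\Rd$ and all $|e|<\eta$,
\begin{equation*}
v(y_0+e)\geq v(y_0)+\xi\cdot e+\tfrac12e\cdot Ae+\eta^{1/2}|e|^2-Ct|e|^3.
\end{equation*}
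Set $A':=A+\eta^{1/2}I$, $P(y_0+e):=v(y_0)+\xi\cdot e+\frac12e\cdot A'e$ and $r:=\eta^{N+1}$. Then
\begin{equation}\label{e.gap}
v-P\geq\big(\tfrac12\eta^{1/2}-C\eta\big)r^2>2\delta\quad\mbox{on }\partial B_r(y_0).
\end{equation}
We have $|A'|\leq\delta^{-1}$ and, by ellipticity, $G(A')\leq f(x_0)-d\eta^{1/2}$. Since $f$ is Lipschitz and $B_r(y_0)\subseteq B_{C\eta}(x_0)$, the hypothesis~\eqref{e.chi} gives
\begin{equation*}
F\big(D^2(P+\chi_{A'}),x\big)\leq f(x_0)-d\eta^{1/2}+\delta\leq f(x)\quad\mbox{in }B_r(y_0).
\end{equation*}
By~\eqref{e.gap} and comparison, $P+\chi_{A'}-v<-\delta$ throughout $B_r(y_0)$. At $y_0$ this says that $\chi_{A'}(y_0)<-\delta$, contrary to~\eqref{e.chi}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.main}}]
Constants may now depend on all the parameters listed in the theorem. Since $|u^\ep|+|u|\leq C$, we may assume that $\ep$ is small. Set
\begin{equation*}
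\tau:=\frac{d-p}{3d},\qquad q:=\ep^{-p},\qquad L:=\lceil\ep^{-1+2\tau}\rceil,\qquad\delta:=\ep^{\beta\tau/2},
\end{equation*}
and let $R$ be the largest power of $L_0$ not exceeding $\ep^{-\tau}$. Then $q\geq2d$, $q^{1/d}/L\leq\ep^\tau$ and $\ep LR\leq2\ep^\tau$. For $|A|\leq\delta^{-1}$, Corollary~\ref{c.moments} gives
\begin{equation*}
\Big\|\sup_{Q_{LR}}|m^A_{LR}-\overline F(A)|\Big\|_q\leq C\delta^{-1}\ep^{\beta\tau}=C\delta.
\end{equation*}
Consider
\begin{equation*}
\mathcal X:=\sup_{|A|\leq1/\delta}\ \sup_{x\in U/\ep}\big|m^A_{LR}(x)-\overline F(A)\big|.
\end{equation*}
By~\eqref{e.mell}, we may restrict $A$ to a $\delta$-net of at most $C\delta^{-d(d+1)}$ matrices, at the price of an error $C\delta$. The set $U/\ep$ is covered by $C\ep^{-d}$ integer translates of $Q_{LR}$. Taking the maximum of $n$ random variables costs a factor $n^{1/q}$ in $L^q$, and here $n^{1/q}\leq(C\ep^{-C})^{\ep^p}\leq C$. Therefore $\|\mathcal X\|_q\leq C\delta$, and Markov's inequality yields, for a larger $C$,
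\begin{equation}\label{e.event}
\P[\mathcal X>C\delta]\leq e^{-q}=\exp(-\ep^{-p}).
\end{equation}

Suppose that $\mathcal X\leq C\delta$. For $|A|\leq\delta^{-1}$, the function $\chi_A(x):=\ep^2\phi^A_{LR}(x/\ep)$ satisfies
\begin{equation*}
F\left(A+D^2\chi_A,\frac x\ep\right)=m^A_{LR}\left(\frac x\ep\right)
\qquad\mbox{and}\qquad|\chi_A|\leq C(\ep LR)^2\delta^{-1}\leq C\delta.
\end{equation*}
Thus Proposition~\ref{p.det} applies to $F(\cdot,\cdot/\ep)$ and $G=\overline F$, with $C\delta$ in place of $\delta$. It gives $\sup_U|u^\ep-u|\leq C\delta^\kappa=C\ep^\alpha$, where $\alpha=\kappa\beta(d-p)/(6d)$.
\end{proof}

\section{Further remarks}

The exceptional event in~\eqref{e.event} does not involve $f$ or $g$. Outside this one event, the estimate of Theorem~\ref{t.main} therefore holds simultaneously for all data obeying a given Lipschitz bound.

The exponent $\alpha$ is built from the constants in the weak Harnack inequality and the $W^{2,\sigma}$ estimate, and we make no claim that it is sharp. Optimal exponents for linear equations, under a stronger independence assumption, are obtained in~\cite{AL}.

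\end{document}
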